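\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thmI}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cExt}{\mathcal{E}\mathit{xt}}

\begin{document}

\title[The degree of the canonical map]{Generic Vanishing Index and the Degree of the Canonical Map of Irregular Varieties}
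\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective $n$-fold with positive generic vanishing index. We show that the degree of its canonical map does not exceed the canonical degree of its Albanese image. If this image is smooth, or is a divisor with rational singularities, the degree is at most $(n+1)!$, whatever the degree, the ramification and the exceptional locus of the Albanese map. Smooth theta divisors attain the bound. We also show that, for $n\geq 3$, the volume of these varieties is not bounded by any multiple of their geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq1$. Its holomorphic $n$-forms define the canonical map
\[
\varphi_X\colon X\dashrightarrow \PP(H^0(X,\omega_X)^\vee).
\]
When this map is generically finite onto its image, we call its degree the \emph{canonical degree} of $X$. It is a birational invariant, so we also use it for singular varieties, by passing to a resolution.

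A curve of genus at least $2$ has canonical degree $1$ or $2$. In dimension two there is still a universal bound.

\begin{thmI}[Beauville \cite{Be}]
A generically finite canonical map of a surface has degree at most $36$, and at most $9$ if $\chi(\omega_X)\geq 31$.
\end{thmI}

The proof compares the elementary estimate
\begin{equation}\label{eq:elementary}
(p_g(X)-n)\deg\varphi_X\leq \vol(X)
\end{equation}
with the Bogomolov--Miyaoka--Yau inequality. Hacon \cite{Ha} bounded the canonical degree of Gorenstein minimal threefolds in the same way (see \cite{DH} for recent improvements). He also showed that there is no bound for arbitrary threefolds of general type.

The higher pluricanonical maps are much better understood when the Albanese map is generically finite. If such a variety is of general type, its tricanonical map is birational \cite{CH,JLT}. Building on \cite{BLNP}, Lahoz \cite{La} proved that the bicanonical map is birational as soon as the generic vanishing index
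\[
\gv(\omega_X)=\min_{i>0}\{\codim_{\Pic^0X}V^i(\omega_X)-i\}
\]
of Pareschi--Popa \cite{PP} is at least $2$. Hyperelliptic curves show that no lower bound on this index makes the canonical map birational. However, $\gv(\omega_X)\geq1$ makes it generically finite, and one can ask for a bound on its degree. Our main result is the following (see Theorem \ref{thm:main}).

\begin{thmA}\label{thm:A}
Let $X$ be a smooth complex projective $n$-fold with $\gv(\omega_X)\geq 1$, and let $Y\subset\Alb X$ be its Albanese image.
\begin{enumerate}
\item[(a)] The canonical maps of $X$ and $Y$ are generically finite, and $\deg\varphi_X\leq\deg\varphi_Y$.
\item[(b)] If $Y$ is smooth, or is a divisor with rational singularities, then
\[
\deg\varphi_X\leq (n+1)!.
\]
\end{enumerate}
\end{thmA}

The bound is attained in every dimension by smooth theta divisors. There is no hypothesis on the morphism $X\to Y$, nor on the singularities of a minimal model of $X$. Part (a) says in particular that birationality of the canonical map passes from $Y$ to $X$; for the canonical maps of general ample divisors $Y$, see \cite{CC}.

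We have not been able to remove the hypothesis on the singularities of $Y$ in (b). For an arbitrary Albanese image, Theorem \ref{thm:A} only reduces the problem to subvarieties of abelian varieties.

It is natural to try to deduce a bound from \eqref{eq:elementary}. Our second result shows that this is impossible from dimension three on, even for the varieties in (b), and however large the index is (see Theorem \ref{thm:volume}).

\begin{thmA}\label{thm:B}
Let $k\geq2$, $n\geq 2^k-1$ and $c\geq1$, and let $A$ be an abelian variety of dimension $n+c$. There are $\varepsilon>0$ and a sequence of smooth projective $n$-folds $X$ with $\Alb X=A$, with smooth Albanese image and with $\gv(\omega_X)=c$, such that $\vol(X)\to\infty$ and
\[
\vol(X)\geq\varepsilon\, p_g(X)^{2-2^{1-k}}.
\]
In particular $\vol(X)/p_g(X)$ and $\vol(X)/\chi(\omega_X)$ are unbounded.
\end{thmA}

These varieties are obtained by transplanting the threefolds of Ein--Lazarsfeld \cite{EL}, and their analogues for larger groups, to an arbitrary abelian variety by means of pencils.

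Part (a) of Theorem \ref{thm:A} comes from the Chen--Jiang decomposition \cite{CJ}, through a birationality criterion in the spirit of Hacon--Pardini \cite{HP}. For smooth $Y$, part (b) replaces the volume by the number of zeros of a general $1$-form. It follows from the two inequalities
\begin{equation}\label{eq:two}
\chi(\omega_Y)\deg\varphi_Y\ \leq\ \int_Yc_n(\Omega^1_Y)\ \leq\ (n+1)!\,\chi(\omega_Y).
\end{equation}
The first uses the Koszul complex of a $1$-form, as studied by Green--Lazarsfeld \cite{GL}. For $n=2$ the second is equivalent to $K_Y^2\geq6\chi(\omega_Y)$. This is elementary for a smooth surface in an abelian variety, and Du--Ling \cite{DL} have proved it for all minimal surfaces of general type with birational Albanese map. We obtain it in any dimension by reducing modulo $p$ and counting the sections of a Frobenius pull-back. Counting by the flatness of Frobenius goes back to Kunz \cite{Ku}, and is a familiar way to get factorial constants such as the one in Lech's inequality (see for instance \cite{DiHa}).

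\section{Generic vanishing index and the Albanese image}

Varieties are irreducible and defined over $\CC$, except during the reduction modulo $p$ in Section \ref{sec:frob}. For a coherent sheaf $\F$ on a smooth projective variety $X$, we put
\[
V^i(\F)=\{\alpha\in\Pic^0X\mid h^i(X,\F\otimes\alpha)>0\}.
\]
A sheaf $\F$ on an abelian variety is \emph{M-regular} if $\codim V^i(\F)>i$ for all $i>0$. This property passes to direct summands. A non-zero M-regular sheaf has $\chi(\F)>0$ (see \cite{PP} or \cite[Rem.~3.5]{La}), and so $h^0(\F)\geq\chi(\F)>0$ by semicontinuity.

\subsection{Subvarieties of general type}
Let $Y$ be a subvariety of an abelian variety $A$, and let $\widetilde Y$ be a resolution. By Ueno \cite{Ue}, $Y$ is of general type if and only if its stabilizer in $A$ is finite. In this case $\chi(\omega_{\widetilde Y})>0$ by Ein--Lazarsfeld \cite{EL}, and the Gauss map of $Y$ is generically finite by Griffiths--Harris \cite[\S4]{GH}. The Pl\"ucker coordinates of the Gauss map are canonical forms on $\widetilde Y$. So the Gauss map factors through $\varphi_Y$, which is therefore generically finite too.

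\begin{lem}\label{lem:gv}
If $\gv(\omega_X)\geq1$, then the Albanese map of $X$ is generically finite onto its image $Y$, and $Y$ is of general type.
\end{lem}

\begin{proof}
Generic finiteness is equivalent to $\gv(\omega_X)\geq0$ (see \cite[Thm.~3.7]{La}). Let $B$ be the identity component of the stabilizer of $Y$, and suppose that $b=\dim B>0$. Then $Y/B$ is a point or is of general type. If $Z$ is a resolution of $Y/B$, generic vanishing and $\chi(\omega_Z)>0$ give $H^{n-b}(Z,\alpha)\neq0$ for general $\alpha\in\Pic^0((\Alb X)/B)$. After blowing up $X$ we have a surjective morphism $X\to Z$, and pull-back by it is injective on the cohomology of unitary flat bundles. By Serre duality, $V^b(\omega_X)$ contains $\Pic^0((\Alb X)/B)$, which has codimension $b$. Hence $\gv(\omega_X)\leq0$, a contradiction.
\end{proof}

\subsection{Decomposition theorem of Chen--Jiang}

\begin{thm}[{\cite[Thm.~1.1]{CJ}}]\label{thm:CJ}
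Let $a\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety, generically finite onto its image. Then
\[
a_*\omega_X\cong\bigoplus_i p_i^*\F_i\otimes\alpha_i,
\]
where the $p_i\colon A\to A_i$ are quotients with connected fibres, the $\F_i$ are non-zero M-regular sheaves, and the $\alpha_i$ are torsion line bundles.
\end{thm}

\begin{cor}\label{cor:Mreg}
If moreover $Y=a(X)$ is of general type, then $a_*\omega_X$ is M-regular.
\end{cor}

\begin{proof}
The sheaf $a_*\omega_X$ is torsion-free on $Y$, so each summand has support $Y$. Thus the connected group $\ker p_i$ stabilizes $Y$, and it must be trivial.
\end{proof}

\section{Birationality criterion for covers of a subvariety of general type}

In this section $a\colon X\to A$ is a morphism from a smooth projective variety to an abelian variety. We assume that it is generically finite onto a subvariety $Y$ of general type.

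\begin{lem}\label{lem:criterion}
Suppose that $a=a'\circ f$, where $f\colon X\to X'$ is a surjective morphism onto a smooth projective variety. If $p_g(X)=p_g(X')$, then $f$ is birational.
\end{lem}

\begin{proof}
The morphism $f$ is generically finite, and the trace gives a splitting $f_*\omega_X=\omega_{X'}\oplus\F$, where $\F$ has rank $\deg f-1$. Suppose that $\deg f>1$. Then $a'_*\F$ is non-zero, because $a'$ is generically finite onto $Y$. It is a direct summand of $a_*\omega_X$, so it is M-regular by Corollary \ref{cor:Mreg}. Therefore $p_g(X)-p_g(X')=h^0(a'_*\F)>0$.
\end{proof}

\begin{prop}\label{prop:reduction}
The map $(a,\varphi_X)$ is birational onto its image. The map $\varphi_X$ is generically finite, and $\deg\varphi_X\leq\deg\varphi_Y$.
\end{prop}

\begin{proof}
Let $L_X\subset\CC(X)$ and $L_Y\subset\CC(Y)$ be the subfields generated by the ratios of canonical forms on $X$ and on $\widetilde Y$. Pulling back forms gives $L_Y\subset L_X$. Let $X'$ be a smooth projective model of the compositum $\CC(Y)\cdot L_X$. After birational modifications we have morphisms $X\xrightarrow{f}X'\to\widetilde Y$.

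Fix a non-zero canonical form on $\widetilde Y$, and let $\eta$ be its pull-back to $X'$. Every $\sigma\in H^0(X,\omega_X)$ can be written as $f^*(h\eta)$ with $h\in L_X\subset\CC(X')$. The rational form $h\eta$ is the trace of $\sigma$ divided by $\deg f$, so it is regular. Thus $p_g(X)=p_g(X')$, and Lemma \ref{lem:criterion} gives $\CC(X)=\CC(Y)\cdot L_X$. This is the first assertion, and it implies
\[
[\CC(X):L_X]\leq[\CC(Y):L_Y]=\deg\varphi_Y<\infty.\qedhere
\]
\end{proof}

\section{Zeros of a general one-form}\label{sec:frob}

Throughout this section, $Y\subset A$ is a smooth subvariety of general type, of dimension $n\geq1$. The Albanese map of $Y$ is then also an embedding, so we assume that $A=\Alb Y$. Write $g=\dim A=n+c$, and let $N$ be the normal bundle of $Y$. It is a quotient of $T\otimes\O_Y$, where $T=H^0(A,T_A)$. Our aim is to prove \eqref{eq:two}. We put
\[
e=\int_Yc_n(\Omega_Y^1),\qquad \chi=\chi(\omega_Y)>0.
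\]

Projective spaces and bundles parametrize lines. The conormal variety
\[
\Lambda=\PP(N^\vee)=\{(y,[\xi])\in Y\times\PP(T^\vee)\mid \xi|_{T_yY}=0\}
\]
has dimension $g-1$. Let $\gamma\colon\Lambda\to\PP(T^\vee)$ be the projection. Its fibre over $[\xi]$ is the zero scheme $\Gamma_\xi$ of the $1$-form $\xi|_Y$. Since $T^\vee$ generates $\Omega^1_Y$, for general $\xi$ this scheme consists of $e$ reduced points.

\subsection{The Koszul complex}
The next lemma is due to Green--Lazarsfeld \cite[\S3]{GL}. We recall the argument.

\begin{lem}\label{lem:koszul}
For general $\xi$, the restriction $H^0(Y,\omega_Y)\to H^0(\omega_Y|_{\Gamma_\xi})$ has rank $\chi$. In particular $e>0$.
\end{lem}

\begin{proof}
The complex $(\Omega_Y^\bullet,\xi\wedge)$ has a single cohomology sheaf, namely $\omega_Y|_{\Gamma_\xi}$ in degree $n$. Consider its spectral sequence $E_1^{r,s}=H^s(Y,\Omega^r_Y)$.

Let $u$ be a harmonic form of type $(r,s)$ such that $\xi\wedge u$ is $\bar\partial$-exact. The $\partial\bar\partial$-lemma gives $\xi\wedge u=\bar\partial u_1$ with $u_1$ a $\partial$-exact form. Then $\xi\wedge u_1$ is $\partial$-exact and $\bar\partial$-closed, so it equals $\bar\partial u_2$ with $u_2$ again $\partial$-exact, and so on. Hence the spectral sequence degenerates at $E_2$.

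It follows that $E_2^{r,0}=0$ for $r<n$, and that $E_2^{n,0}$ is the image of the restriction map. Its dimension is therefore $\sum_r(-1)^{n-r}h^0(\Omega_Y^r)=\chi$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\chi\cdot\deg\varphi_Y\leq e$.
\end{prop}

\begin{proof}
The sheaf $\omega_Y$ is generated by $\bigwedge^nT^\vee$. So $\varphi_Y$ is a morphism, and two points in one of its fibres have the same tangent space in $T$. Hence $\Gamma_\xi$ is a union of fibres of $\varphi_Y$.

Let $\delta=\deg\varphi_Y$. Outside a proper closed subset $Z\subset Y$, every fibre has exactly $\delta$ points. The part of $\Lambda$ over $Z$ has dimension less than $g-1$, so $\Gamma_\xi\cap Z=\emptyset$ for general $\xi$. Then $\Gamma_\xi$ is the union of $e/\delta$ fibres. Each of them imposes one condition on $H^0(\omega_Y)$, and Lemma \ref{lem:koszul} gives $\chi\leq e/\delta$.
\end{proof}

\subsection{Generic vanishing for the normal bundle}

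\begin{lem}\label{lem:vanishing}
For general $\alpha\in\Pic^0A$, we have $H^i(Y,\omega_Y\otimes\Sym^kN\otimes\alpha)=0$ for all $i>0$ and all $k\geq0$.
\end{lem}

\begin{proof}
We use \cite[Thm.~3.1]{GL}: if a compact K\"ahler $n$-fold carries a $1$-form with finitely many zeros, then $H^s(\Omega^r\otimes\alpha)=0$ for $r+s<n$ and general $\alpha\in\Pic^0$. By Serre duality the same holds for $r+s>n$. The sequence $0\to T_Y\to T\otimes\O_Y\to N\to0$ gives a left resolution of $\omega_Y\otimes\Sym^kN$ whose $l$-th term is $\Omega_Y^{n-l}\otimes\Sym^{k-l}T$. We conclude because $H^{i+l}(\Omega_Y^{n-l}\otimes\alpha)=0$ for $i>0$.
\end{proof}

\subsection{Local cohomology and Frobenius}\label{sub:local}
In this subsection the ground field is algebraically closed of any characteristic. Let $\I$ be the ideal of $Y$ in $A$, and let $\M=\mathcal H^c_Y(\O_A)$ be the local cohomology sheaf. Denote by $\M_k\subset\M$ the subsheaf annihilated by $\I^{k+1}$. A trivialization of $\omega_A$ identifies $\M_0=\cExt^c(\O_Y,\O_A)$ with $\omega_Y$.

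If $y_1,\dots,y_c$ are local equations of $Y$, then $\M_k/\M_{k-1}$ is free over $\O_Y$ on the classes of
\[
y_1^{-b_1-1}\cdots y_c^{-b_c-1},\qquad b_l\geq0,\quad b_1+\dots+b_c=k.
\]
Vector fields on $A$ act on $\M$ and send $\M_k$ to $\M_{k+1}$. The induced action on $\gr\M$ is $\O_Y$-linear and depends only on the image of the vector field in $N$. We obtain a map of $\Sym N$-modules
\begin{equation}\label{eq:symbol}
\omega_Y\otimes\Sym N\longrightarrow\gr\M .
\end{equation}
In local coordinates it is given by
\[
\partial_{y_1}^{b_1}\cdots\partial_{y_c}^{b_c}(y_1\cdots y_c)^{-1}
=\pm\, b_1!\cdots b_c!\;y_1^{-b_1-1}\cdots y_c^{-b_c-1}.
\]
Suppose now that the characteristic is $p>0$. The formula shows that \eqref{eq:symbol} is an isomorphism in degrees less than $p$, and that its kernel is generated by the $p$-th powers of the local sections of $N$.

Let $F\colon A\to A$ be the absolute Frobenius, and let $\I^{[p]}$ be the ideal generated by the $p$-th powers of the sections of $\I$. Let $\Q\subset\M$ be the subsheaf annihilated by $\I^{[p]}$. It contains $\M_{p-1}$. It is stable under vector fields, since they commute with multiplication by $p$-th powers. As $F$ is flat,
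\begin{equation}\label{eq:Q}
\Q\cong\cExt^c(\O_A/\I^{[p]},\O_A)\cong F^*\omega_Y,
\end{equation}
where $\omega_Y$ is regarded as a sheaf on $A$.

\subsection{Upper bound for the number of zeros}

\begin{prop}\label{prop:upper}
We have $e\leq(n+1)!\,\chi$.
\end{prop}

\begin{proof}
We estimate $h^0(\Q\otimes\alpha)$ from both sides, for general $\alpha$ and large $p$.

\smallskip
\noindent\emph{Step 1. Choices over $\CC$.}
Choose $[\xi]$ such that $\gamma$ is finite \'etale of degree $e$ over a neighbourhood of $[\xi]$. For $y\in\Gamma_\xi$, the linear space $\PP(N_y^\vee)\subset\PP(T^\vee)$ has dimension $c-1$ and passes through $[\xi]$. Since $\dim\PP(T^\vee)=n+c-1$, we can choose a linear space $\Pi\cong\PP^n$ through $[\xi]$ with
\begin{equation}\label{eq:transversal}
\Pi\cap\PP(N_y^\vee)=\{[\xi]\}\qquad\text{for all }y\in\Gamma_\xi.
\end{equation}

Choose $\alpha$ as in Lemma \ref{lem:vanishing}. Sections of $\omega_Y\otimes\Sym^jN\otimes\alpha$ on $Y$ are the same as sections of $\omega_Y\otimes\alpha\otimes\gamma^*\O(j)$ on $\Lambda$. The direct image of the latter by $\gamma$ is globally generated for large $j$. So we can fix $j$ such that:
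\begin{enumerate}
\item[(i)] $H^i(\omega_Y\otimes\Sym^kN\otimes\alpha)=0$ for $i>0$ and $0\leq k\leq j$;
\item[(ii)] there are $s_1,\dots,s_e\in H^0(\omega_Y\otimes\Sym^jN\otimes\alpha)$ whose restrictions to $\gamma^{-1}[\xi]$ are linearly independent.
\end{enumerate}

\smallskip
\noindent\emph{Step 2. Reduction modulo $p$ and upper estimate.}
Spread these data out over a finitely generated subring of $\CC$. We have imposed finitely many open conditions. So they hold in a reduction over $\overline{\mathbb F}_p$ for every sufficiently large prime $p>j$, with the same $e$, $\chi$ and $j$. We keep the notation for this reduction.

By semicontinuity and base change, (i) and (ii) hold for all $\alpha$ in a non-empty open set $U\subset\Pic^0A$. Multiplication by $p$ on $\Pic^0A$ is finite and surjective. So we can choose a new $\alpha\in U$ all of whose $p$-th roots lie in $U$, and we choose sections $s_i$ as in (ii) for it. Write $\alpha=\beta^{p}=F^*\beta$.

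The direct image of the structure sheaf by an isogeny is the Fourier--Mukai transform of the structure sheaf of the kernel of the dual isogeny \cite{Mu}. Applying this to the relative Frobenius, we see that $F_*\alpha=\beta\otimes F_*\O_A$ is an iterated extension of $p^g$ line bundles, each of them a $p$-th root of $\alpha$. By \eqref{eq:Q}, the projection formula and (i) for $k=0$,
\begin{equation}\label{eq:above}
h^0(A,\Q\otimes\alpha)=h^0(A,\omega_Y\otimes F_*\alpha)\leq p^g\chi .
\end{equation}

\smallskip
\noindent\emph{Step 3. Construction of sections.}
By (i) and \eqref{eq:symbol}, we have $H^1(\M_{j-1}\otimes\alpha)=0$. So each $s_i$ lifts to a section
\[
\tilde s_i\in H^0(\M_j\otimes\alpha)\subset H^0(\Q\otimes\alpha).
\]
The line bundle $\alpha=F^*\beta$ has a canonical connection. Using it, each $t\in T$ defines an operator $\nabla_t$ on $\M\otimes\alpha$ which preserves $\Q\otimes\alpha$ and induces multiplication by $t$ on $\gr\M\otimes\alpha$.

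Choose a basis $t_1,\dots,t_{c-1},u_0,\dots,u_n$ of $T$ such that $\Pi$ is defined by $t_1=\dots=t_{c-1}=0$. With multi-index notation, consider the sections
\begin{equation}\label{eq:sections}
\nabla_t^{\,a}\,\nabla_u^{\,b}\,\tilde s_i\in H^0(\Q\otimes\alpha),
\qquad 0\leq a_l\leq p-1,\quad |b|\leq p-1-j,\quad 1\leq i\leq e .
\end{equation}

\smallskip
\noindent\textbf{Claim.} The sections \eqref{eq:sections} are linearly independent.

\smallskip
It suffices to prove that their symbols $t^au^bs_i$ in $\gr\M\otimes\alpha$ are linearly independent over the ground field. We check this at the generic point of $Y$. Let $K$ be the function field of $Y$, and trivialize $\omega_Y\otimes\alpha$ over $K$. By \eqref{eq:transversal}, the vectors $t_1,\dots,t_{c-1}$ are independent in $N_y$ for $y$ in an open set $Y^\circ\supset\Gamma_\xi$. Complete them to a basis of $N\otimes K$ by a vector $\nu$. By \S\ref{sub:local}, the symbols can be computed in
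\[
R=K[t_1,\dots,t_{c-1},\nu]/(t_1^p,\dots,t_{c-1}^p,\nu^p).
\]

A non-trivial relation between the symbols has the form
\[
\sum_a t^a\sum_{i=1}^eP_{a,i}(u)\,s_i=0\quad\text{in }R,
\]
where the $P_{a,i}$ are polynomials of degree at most $p-1-j$ with constant coefficients. Choose $a$ with $|a|$ minimal such that some $P_{a,i}$ is non-zero. The ring $R$ is free over $K[\nu]/(\nu^p)$ on the monomials in $t$. Taking the coefficient of $t^a$, we find that $\sum_iP_{a,i}(u)s_i$ vanishes in $R/(t_1,\dots,t_{c-1})=K[\nu]/(\nu^p)$. Its degree is less than $p$, so it already vanishes in $K[\nu]$.

Over $Y^\circ$, the scheme $\gamma^{-1}(\Pi)$ is a section $S$ of the bundle $\Lambda\to Y$. Passing to a homogeneous component, we have found forms $P_1,\dots,P_e$ on $\Pi$ of the same degree, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_i P_i\,s_i=0\quad\text{on }S.
\end{equation}
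Let $\Pi^\circ$ be an open neighbourhood of $[\xi]$ in $\Pi$ over which $\gamma$ is finite \'etale and the $s_i$ are independent on every fibre. Each component of $\gamma^{-1}(\Pi^\circ)$ contains a point over $[\xi]$. This point lies in the open subset $S$ of $\gamma^{-1}(\Pi)$, because $\Gamma_\xi\subset Y^\circ$. Hence \eqref{eq:relation} holds on all of $\gamma^{-1}(\Pi^\circ)$. Therefore all the $P_i$ vanish on $\Pi^\circ$. This contradiction proves the Claim.

\smallskip
\noindent\emph{Step 4. Conclusion.}
Counting the sections \eqref{eq:sections} and using \eqref{eq:above}, we get
\[
p^{c-1}\binom{p-j+n}{n+1}\,e\ \leq\ p^{n+c}\chi .
\]
The integer $j$ does not depend on $p$. Dividing by $p^{n+c}$ and letting $p\to\infty$ gives $e/(n+1)!\leq\chi$.
\end{proof}

\section{The canonical map of irregular varieties}

\subsection{The canonical degree}
By Lemma \ref{lem:gv}, the following statement contains Theorem \ref{thm:A}.

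\begin{thm}\label{thm:main}
Let $X$ be a smooth projective $n$-fold, and let $a\colon X\to A$ be a morphism to an abelian variety which is generically finite onto a subvariety $Y$ of general type. Then $\varphi_X$ is generically finite and $\deg\varphi_X\leq\deg\varphi_Y$. If $Y$ is smooth, or is a divisor with rational singularities, then $\deg\varphi_X\leq(n+1)!$.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:reduction}, so it remains to bound $\deg\varphi_Y$. If $Y$ is smooth, Propositions \ref{prop:lower} and \ref{prop:upper} give \eqref{eq:two}, and we divide by $\chi(\omega_Y)>0$.

Suppose that $Y$ is a divisor with rational singularities. It is ample, because its stabilizer is finite. Put $d=h^0(A,\O_A(Y))>0$. Rational Gorenstein singularities are canonical, so the invariants of $\widetilde Y$ are computed by $\omega_Y=\O_Y(Y)$. Riemann--Roch on $A$ and the sequence $0\to\O_A\to\O_A(Y)\to\omega_Y\to0$ give
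\[
\vol(\widetilde Y)=(n+1)!\,d,\qquad p_g(\widetilde Y)=d+n .
\]
The canonical image is non-degenerate of dimension $n$ in $\PP^{d+n-1}$, so its degree is at least $d$. Therefore $d\cdot\deg\varphi_Y\leq(n+1)!\,d$.
\end{proof}

\begin{ex}
Let $\Theta$ be a smooth theta divisor in a principally polarized abelian variety of dimension $n+1$. Then $\gv(\omega_\Theta)=1$ and $p_g(\Theta)=n+1$. The canonical map is the Gauss morphism $\Theta\to\PP^n$, and its degree is $\Theta^{n+1}=(n+1)!$. So the bound is sharp in every dimension.

At the other extreme, suppose that $Y\subsetneq A$ is a smooth complete intersection of very ample divisors. Then $\omega_Y$ is very ample. By Theorem \ref{thm:main}, every smooth projective variety mapping generically finitely onto $Y$ has birational canonical map.
\end{ex}

\subsection{The canonical volume}
We finish with the examples announced in Theorem \ref{thm:B}.

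\begin{thm}\label{thm:volume}
Let $k\geq2$, $n\geq2^k-1$ and $c\geq1$, and let $A$ be an abelian variety of dimension $g=n+c$. There are a smooth subvariety $Y\subset A$, a constant $C$, and smooth projective $n$-folds $X_b$ for $b\geq2$, with the following properties.
\begin{enumerate}
\item[(a)] $\Alb X_b=A$, the Albanese image of $X_b$ is $Y$, and $\gv(\omega_{X_b})=c$.
\item[(b)] $\vol(X_b)\geq(b-1)^{2^k-1}$ and $0<\chi(\omega_{X_b})\leq p_g(X_b)\leq C\,b^{2^{k-1}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m=2^k-1$ and $P=(\PP^1)^m$. Let $H$ be a very ample divisor on $A$, and let $F_i$ be the pull-back of a point of the $i$-th factor of $P$. For $S\subset\{1,\dots,m\}$ write $F_S=\sum_{i\in S}F_i$.

Let $Y$ be the intersection of $c$ general members of $|H|$. Let $Y'\subset Y\times P$ be cut out by one general member of each $|H+F_i|$. By Bertini, $Y'$ is smooth of dimension $n$, and by adjunction
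\[
K_{Y'}=(c+m)H-\sum_iF_i .
\]

\noindent\textbf{Claim.} For $b\geq2$, $\alpha\in\Pic^0A$, any $S$ and $j<n$,
\begin{equation}\label{eq:cohomology}
h^j(Y',\alpha(-bF_S))\leq h^j(A\times P,\alpha(-bF_S))=(b-1)^{|S|}\,h^{j-|S|}(A,\alpha).
\end{equation}

Use the Koszul resolution of $Y'$ in $A\times P$. After twisting, its $u$-th term, for $u\geq1$, is a sum of bundles $\alpha(-uH-F_I-bF_S)$ with $u\leq c+|I|$. If $I\not\subset S$, such a bundle has a factor $\O_{\PP^1}(-1)$ and no cohomology. If $I\subset S$, it has cohomology only in degree $g+|S|$, while $j+u\leq n-1+c+|S|<g+|S|$. So only the term $u=0$ contributes to $H^j$, and the Claim follows.

\smallskip
In particular $Y'$ is connected. The projection $Y'\to Y$ is an isomorphism outside the base loci of $m$ pencils, so it is birational.

Let $C_i\to\PP^1$ be a double cover branched at $2b$ general points, for $1\leq i\leq m$, and put
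\[
W=Y'\times_P(C_1\times\dots\times C_m).
\]
The branch fibres form a simple normal crossing divisor on $Y'$. So $W$ is a smooth $(\ZZ/2)^m$-cover of $Y'$, and the direct image of $\O_W$ is $\bigoplus_S\O_{Y'}(-bF_S)$.

Send the $m$ standard generators of $(\ZZ/2)^m$ to the $m$ non-zero elements of $(\ZZ/2)^k$. Let $G$ be the kernel of this homomorphism, and set $Z=W/G$. The characters trivial on $G$ correspond to a collection $\mathcal S$ of $2^k$ subsets of $\{1,\dots,m\}$. One of them is empty and the others have $2^{k-1}$ elements. The direct image of $\O_Z$ on $Y'$ is $\bigoplus_{S\in\mathcal S}\O_{Y'}(-bF_S)$, so $Z$ is connected by \eqref{eq:cohomology}. Let $X_b$ be a resolution of $Z$.

A non-trivial element of $G$ has at least three non-zero coordinates. At each of its fixed points it therefore has the eigenvalue $-1$ with multiplicity at least three. Hence $W\to Z$ is \'etale in codimension one, and $Z$ has canonical singularities by the Reid--Tai criterion \cite{Re}. The divisor $K_Z$ is $\mathbb Q$-linearly equivalent to the pull-back of the ample divisor $(c+m)H+(b-1)\sum_iF_i$ on $Y'$. Since $H$ and the $F_i$ are nef and $m\leq n$,
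\[
\vol(X_b)=K_Z^n\geq(b-1)^m\,(F_1\cdots F_m\cdot H^{n-m}\cdot Y')=(b-1)^mH^g\geq(b-1)^m .
\]

The singularities of $Z$ are rational, so for $\alpha\in\Pic^0A$
\begin{equation}\label{eq:sum}
H^j(X_b,\alpha)=\bigoplus_{S\in\mathcal S}H^j(Y',\alpha(-bF_S)).
\end{equation}
By \eqref{eq:cohomology}, this group vanishes when $j<n$ and $\alpha$ is non-trivial. The case $j=0$ shows that $\Pic^0A\to\Pic^0X_b$ is injective. The non-empty sets in $\mathcal S$ have at least two elements, so \eqref{eq:cohomology} also gives $h^1(\O_{X_b})\leq g$. Hence $\Alb X_b=A$, and the Albanese image is $Y$. By Serre duality $V^i(\omega_{X_b})\subset\{0\}$ for $i>0$, with equality for $i=n$. Therefore $\gv(\omega_{X_b})=g-n=c$, which proves (a).

Finally, $F_i^2=0$. By \eqref{eq:sum} and Riemann--Roch, $\chi(\O_{X_b})$ is a polynomial in $b$ of degree at most $2^{k-1}$. By \eqref{eq:cohomology}, $h^j(\O_{X_b})=O(b^{2^{k-1}})$ for $j<n$. So the same estimate holds for $p_g(X_b)=h^n(\O_{X_b})$. The inequalities $0<\chi(\omega_{X_b})\leq p_g(X_b)$ follow from Corollary \ref{cor:Mreg} and Grauert--Riemenschneider vanishing.
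\end{proof}

\end{document}
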